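\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,booktabs,fullpage}
\def\Tr{{\rm Tr}}
\def\eh{\hat\epsilon}

\begin{document}

\begin{center}
{\Large\bf Kinetic Mixing, Dark Higgs Multiplets and $M_W$ at One Loop}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Scalar portal matter (PM) with zero hypercharge can generate the kinetic mixing, $\epsilon$, of a light dark photon only by breaking custodial symmetry. We turn this fact into bounds that hold at one loop for any number of multiplets, with arbitrary isospins, dark charges and mixings. If $m_1$ is the lightest charged PM mass, then $|\epsilon|\,m_1\leq (g_D/e)\,\alpha v\sqrt{{\cal I}\Delta\rho/6}$, where ${\cal I}=\Tr\, Q_D^2T_3^2$, and the constant is optimal. The one-loop part of $\Delta\rho$ is also at least $g_D^2m_1^2/(16\pi^2m_V^2)$ times the tree-level part due to the dark vevs. We relate these bounds to $m_W$ and $\sin^2\theta_{\rm eff}$, keeping the full momentum dependence of the self-energies. For Rizzo's dark Higgs triplet model we obtain $\Delta\rho$ in closed form. A parameter scan of that model with $\epsilon\geq 2\cdot10^{-4}g_D/e$ placed all new scalars below about 630 GeV. With the same cut on $\epsilon$, and no assumed ranges for the quartic couplings or vevs, we lower this limit to 270 GeV using the 2022 $W$ mass average and to 155 GeV using the present one. Every point of the scanned region raises $m_W$ by at least 0.58 GeV and is excluded.
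\end{abstract}

\section{Introduction}

We still do not know whether dark matter has any non-gravitational interaction with the Standard Model (SM). For a thermal relic below about 1 GeV, a much-studied possibility is the exchange of a dark photon (DP), $V$, the gauge boson of a new $U(1)_D$ with coupling $g_D$. The DP reaches ordinary matter through kinetic mixing (KM)~\cite{KM}, whose strength $\epsilon$ is generated by loops of portal matter (PM) carrying both dark and SM charges. When the PM has hypercharge, $\epsilon$ depends on ratios of its masses, and these masses can be arbitrarily large. When it has $Y=0$, the DP mixes with $W_3$ instead. This non-abelian KM~\cite{BCN,Arguelles} requires electroweak symmetry breaking, so the PM cannot be very heavy. Barello, Chang and Newby~\cite{BCN} made this point with a dimension-6 operator and estimated the PM mass to be $\sim\sqrt{c\cdot10^{-4}/\epsilon}$ TeV, with $c$ a model-dependent coefficient.

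The large $W$ mass reported by CDF~\cite{CDF} brought new attention to such models~\cite{Cheng,Rizzo}. Building on earlier work with scalar PM doublets~\cite{RR}, Rizzo~\cite{Rizzo} considered a complex $Y=0$ triplet and a singlet, both with dark charge $Q_D=1$ and GeV-scale vevs. The triplet vev raises $m_W$ at tree level and contributes to the DP mass $m_V$, while the splitting of the two charged scalars generates $\epsilon$. A scan over the couplings, with $\epsilon\geq2\cdot10^{-4}g_D/e$, put the lighter charged scalar between 230 and 385 GeV and the other new scalars below about 630 GeV. One-loop corrections to the $\rho$ parameter were noted there but not computed. The same scalar sector has since been used to generate dark moments of the $W$~\cite{Rizzo26}. The experimental situation has also changed. The current average of $m_W$, which includes the CMS result~\cite{CMS} and omits that of CDF, agrees with the SM~\cite{Gfitter}.

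The one-loop oblique corrections~\cite{PT} from scalar multiplets are well known~\cite{LL,Grimus}, and the sign of such corrections to $\rho$ has long been studied~\cite{EJV}. They have been applied to real triplets~\cite{Triplet} and, through parameter scans, to the mediators of Higgs decay to a photon and a DP~\cite{BC}. The closest work to ours is Ref.~\cite{BCN}. It gives $\epsilon$ and the one-loop $T$ parameter for a single dark triplet, at leading order in the mass splitting and without dark Higgs mixing in the loop. Eliminating the quartic coupling between those two expressions yields one case of equality in our Eq.~(\ref{main}).

In this paper we show that this relation is the boundary of what any $Y=0$ scalar PM sector can achieve. We then show that, if the dark Higgs carries isospin, its loops give a second positive term in $\Delta\rho$ which survives as the dark vevs go to zero. For a GeV-scale DP and $g_D\sim e$, this term is much larger than the tree-level shift. Together these results replace scans and dimensional estimates by analytic mass limits, and they change the conclusions about the triplet model.

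Section 2 defines the class of models and the order to which we work. Section 3 contains the two general inequalities for $\Delta\rho$, and Section 4 connects them to measured quantities. In Section 5 we derive the mass limits, first in general and then for the triplet model. We summarize in Section 6.

\section{Model Basics: $Y=0$ Scalar Portal Matter}

We make three assumptions. ($i$) The fields with $Q_D=0$ are those of the SM, including the Higgs doublet $\Phi$ with vev $v=246.22$ GeV. The new scalars are any number of complex, colorless $Y=0$ multiplets of integer isospin $J$, singlets included, with $Q_D\neq0$ and an arbitrary potential. Their loops are the only source of KM. ($ii$) The dark vevs are small compared with $v$ and with the charged scalar masses. ($iii$) The lightest electrically charged new scalar has mass $m_1\geq m_Z$. The neutral scalars may have any mass, including zero.

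Integer-isospin representations are real, so we may conjugate multiplets until all dark charges are positive. We normalize $g_D$ so that $Q_D\geq1$. Collect the new fields into a vector $\varphi$, with $\langle\varphi\rangle=\eta/\sqrt2$, $T_3\eta=0$ and $v_D^2=\eta^\dagger\eta$. At tree level the DP mass and the shift in $\rho$ are
\begin{equation}
m_V^2=g_D^2\,\eta^\dagger Q_D^2\eta\geq g_D^2v_D^2\,,\qquad
\delta\rho_t=\frac{2\,\eta^\dagger \vec T^{\,2}\eta}{v^2}\geq0\,.
\label{tree}
\end{equation}
Here $\eta$ is the position of the true minimum, so that tadpoles vanish.

We keep terms of order $v_D^2$ at tree level and of order $v_D^0$ at one loop. We drop two-loop terms, and one-loop terms suppressed by $v_D^2$. All statements below refer to this order. The divergence in $\rho$ familiar from real triplet models~\cite{Triplet} does not appear at this order, because $U(1)_D$ forces the counterterm for $\eta$ to be proportional to $v_D$.

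The loops can therefore be evaluated with $U(1)_D$ unbroken and with $\Phi$ at its vev. The new scalars then neither mix with $\Phi$ nor couple linearly to SM fermions. Their mass term is $\varphi^\dagger M^2\varphi$, where $M^2\geq0$ commutes with $Q_D$ and with the electric charge $Q_{em}=T_3$. To leading order in $v_D$, the minimization condition is
\begin{equation}
M^2\eta=0\,.
\label{zero}
\end{equation}
This complex zero mode consists of a light dark Higgs, $h_D$, and the Goldstone boson, $G_V$, eaten by the DP.

Let $|i\rangle$ be a common eigenbasis of $M^2$, $T_3$ and $Q_D$, with eigenvalues $x_i$, $k_i$ and $d_i$. The couplings to the $W$ are given by the weights
\begin{equation}
w_{ij}=|\langle i|T_+|j\rangle|^2,\qquad T_\pm=T_1\pm iT_2\,,
\end{equation}
which vanish unless $k_i=k_j+1$ and $d_i=d_j$. We call such a pair of states a link. Every link contains at least one charged state. With $C_i=\langle i|\vec T^{\,2}|i\rangle$, the $SU(2)$ algebra gives, for any mixing,
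\begin{equation}
\sum_jw_{ij}=C_i-k_i(k_i-1)\,,\qquad \sum_jw_{ji}=C_i-k_i(k_i+1)\,.
\label{sums}
\end{equation}
The field content will enter mainly through the index
\begin{equation}
{\cal I}=\Tr\,Q_D^2T_3^2=\frac13\sum_{\rm multiplets}Q_D^2\,J(J+1)(2J+1)\,,
\end{equation}
which is 2 for a triplet and 10 for a quintuplet of unit dark charge.

The model of Ref.~\cite{Rizzo} has a triplet $\Sigma$ and a singlet $S$, with vevs $v_t$ and $v_s$. Write $t=\tan\phi=v_t/v_s$, $s_\phi=\sin\phi$ and $c_\phi=\cos\phi$. The two charged masses and the neutral mass matrix in the $(S,\Sigma^0)$ basis are
\begin{equation}
m_{1,2}^2=m_0^2(1\mp z)\,,\qquad
M^2_{\rm neutral}=m_0^2\begin{pmatrix}t^2&-t\\-t&1\end{pmatrix},
\label{tripmass}
\end{equation}
with $0\leq z<1$. In terms of the couplings of that paper, $m_0^2=\tilde\lambda v^2/(2\sqrt2\,t)$ and $z=\lambda_5t/(\sqrt2\tilde\lambda)$. The zero mode has triplet fraction $s_\phi^2$. The heavy complex state $(H+iA)/\sqrt2$ has triplet fraction $c_\phi^2$ and $m_H^2=m_0^2/c_\phi^2$.

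The $\Sigma^0\Sigma^{0*}$ entry of $M^2$ equals $(m_1^2+m_2^2)/2$ in every renormalizable model with one triplet and any number of singlets. The reason is that $\Phi^\dagger\Phi$ bilinears carry isospin at most 1, so the triplet block of $M^2$ is linear in $T_3$.

\section{Gauge Sector Kinetic Mixing and Custodial Symmetry Breaking}

We choose the sign of the transverse self-energies so that a pole sits at $q^2=m^2+\Pi(q^2)$. The usual bubble and seagull graphs~\cite{LL,Grimus} give
\begin{equation}
\begin{aligned}
\Pi_{WW}(q^2)&=m_W^2\,\delta\rho_t+\frac{g^2}{32\pi^2}\sum_{ij}w_{ij}\left[F(x_i,x_j)+q^2P(q^2;x_i,x_j)\right],\\
\Pi_{33}(q^2)&=\frac{g^2}{16\pi^2}\sum_ik_i^2\,q^2P(q^2;x_i,x_i)\,,
\end{aligned}
\label{Pi}
\end{equation}
where we have included the tree-level shift. With $D=ux+(1-u)y$, the loop functions are
\begin{align}
F(x,y)&=\frac{x+y}{2}-\frac{xy}{x-y}\ln\frac xy=(x-y)^2\int_0^1du\,\frac{u(1-u)}{D}\,,\label{F}\\
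P(q^2;x,y)&=2\int_0^1d\tau\int_0^1du\;u(1-u)\ln\frac{D-\tau u(1-u)q^2}{\mu^2}\,.\label{P}
\end{align}
The scale $\mu$ cancels from all observables. Since $Y=0$, the self-energies $\Pi_{ZZ}$, $\Pi_{\gamma Z}$ and $\Pi_{\gamma\gamma}$ equal $\Pi_{33}$ multiplied by $c_w^2$, $s_wc_w$ and $s_w^2$, respectively. All three vanish at $q^2=0$, so that
\begin{equation}
\Delta\rho=\delta\rho_t+\Delta\rho_1\,,\qquad
\Delta\rho_1=\frac{1}{8\pi^2v^2}\sum_{ij}w_{ij}F(x_i,x_j)\,.
\label{rho}
\end{equation}
Every term here is non-negative, and no choice of mixings can produce a cancellation.

The photon--DP self-energy follows from $\Pi_{33}$ by replacing $g^2k_i^2$ with $eg_Dk_id_i$. Using $P(0;x,x)=\frac13\ln(x/\mu^2)$, we have
\begin{equation}
\eh\equiv\frac{e}{g_D}|\epsilon|=\frac{\alpha}{12\pi}|X|\,,\qquad X=\sum_{k_i\neq0}d_ik_i\ln x_i\,,
\label{eps}
\end{equation}
which is finite because $\Tr\,Q_DT_3=0$. For the triplet, $|X|=\ln(m_2^2/m_1^2)$, as in Ref.~\cite{Rizzo}.

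We need two properties of $F$. First, differentiating $F=(x+y)/2-xy\int_0^1du/D$ twice gives
\begin{equation}
\frac{\partial^2F}{\partial y^2}=2x^2\int_0^1du\,\frac{u(1-u)}{D^3}=x\int_0^1du\,\frac{(1-u)^2}{D^2}\,.
\label{Fyy}
\end{equation}
The two integrals agree because their integrands differ by a multiple of the $u$-derivative of $u(1-u)^2/D^2$. Thus $F$ is convex in $y$, with its minimum at $y=x$. Second,
\begin{equation}
F(x,y)\geq\frac{\sqrt{xy}}{6}\,\ln^2\frac xy\,.
\label{Flog}
\end{equation}
To prove this, set $x/y=e^{2\xi}$ with $\xi>0$. Then $F=\sqrt{xy}\,(\cosh\xi-\xi/\sinh\xi)$, and
\begin{equation}
\sinh\xi\cosh\xi-\xi-\tfrac23\xi^2\sinh\xi=\sum_{n\geq1}\frac{4^n-\frac43n(2n+1)}{(2n+1)!}\,\xi^{2n+1}.
\end{equation}
The $n=1$ coefficient is zero and all later ones are positive.

We can now compare $X$ with $\Delta\rho_1$. Light neutral states would spoil a direct use of Eq.~(\ref{Flog}), so we define $\tilde x_i=\max(x_i,m_1^2)$. Only neutral masses are changed by this step, and they do not enter $X$. Each link contains a state with $x\geq m_1^2$, so convexity gives $F(\tilde x_i,\tilde x_j)\leq F(x_i,x_j)$ on every link. The two sums in Eq.~(\ref{sums}) differ by $2k_i$, which lets us write $X$ as a sum over the same links that appear in $\Delta\rho_1$:
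\begin{equation}
X=\frac12\sum_{ij}w_{ij}\,d_i\ln\frac{\tilde x_i}{\tilde x_j}\,.
\end{equation}
We apply Eq.~(\ref{Flog}) and the Cauchy--Schwarz inequality, followed by $2/\sqrt{xy}\leq1/x+1/y$ and Eq.~(\ref{sums}). This gives
\begin{equation}
X^2\leq\frac14\Big[\sum_{ij}w_{ij}F(x_i,x_j)\Big]\Big[\sum_{ij}\frac{6\,w_{ij}d_i^2}{\sqrt{\tilde x_i\tilde x_j}}\Big]
\leq12\pi^2v^2\Delta\rho_1\sum_i\frac{d_i^2(C_i-k_i^2)}{\tilde x_i}\,.
\label{strong}
\end{equation}
Finally, $\tilde x_i\geq m_1^2$ and $\sum_id_i^2(C_i-k_i^2)=\Tr\,Q_D^2(T_1^2+T_2^2)=2{\cal I}$. Hence
\begin{equation}
\boxed{\;|\epsilon|\,m_1\leq\frac{g_D}{e}\,\alpha v\,\sqrt{\frac{{\cal I}\,\Delta\rho_1}{6}}\;}
\label{main}
\end{equation}
for every model in our class. No bound on the scalar couplings has been used.

The constant in Eq.~(\ref{main}) cannot be lowered for any choice of non-singlet multiplets. Let the dark Higgs be an unmixed singlet, and give the other multiplets the masses $M^2=m_0^2(1+zQ_DT_3)$. These arise from the renormalizable couplings $(\varphi^\dagger T_a\varphi)(\Phi^\dagger\tau_a\Phi)$. As $z\to0$ we have $m_1\to m_0$, $X\simeq z{\cal I}$ and $\Delta\rho_1\simeq z^2m_0^2{\cal I}/(24\pi^2v^2)$, so the ratio of the two sides tends to one.

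Next we compare the tree-level and one-loop terms in $\Delta\rho$. The sum in Eq.~(\ref{rho}) does not depend on the basis chosen within an eigenspace of $M^2$. By Eq.~(\ref{zero}), we may therefore take $\hat\eta=\eta/v_D$ as one of the basis vectors. The links attached to it have total weight $2\hat\eta^\dagger\vec T^{\,2}\hat\eta$, and each has $F(x,0)=x/2\geq m_1^2/2$. Keeping only these links gives $\Delta\rho_1\geq m_1^2\,\hat\eta^\dagger\vec T^{\,2}\hat\eta/(8\pi^2v^2)$. The same group factor appears in Eq.~(\ref{tree}), so that
\begin{equation}
\boxed{\;\Delta\rho_1\geq\frac{m_1^2}{16\pi^2v_D^2}\,\delta\rho_t\geq\frac{g_D^2m_1^2}{16\pi^2m_V^2}\,\delta\rho_t\;}
\label{loop}
\end{equation}
For $g_D=e$, $m_V=1$ GeV and $m_1=230$ GeV, the loop term is more than 30 times the tree term. This does not signal a failure of perturbation theory. The tree term is accidentally small, being proportional to $v_D^2$, and the loop term is the first one that is not. The loop term is finite, and it cannot be absorbed into $v_D$, which is fixed by $m_V$.

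In the triplet model, Eq.~(\ref{rho}) can be summed exactly. Each charged state is linked to the zero mode with weight $2s_\phi^2$ and to the heavy neutral state with weight $2c_\phi^2$. Since $F$ is homogeneous of degree one,
\begin{equation}
\Delta\rho_1=\frac{m_0^2\,\Psi}{4\pi^2v^2}\,,\qquad
\Psi=s_\phi^2+\sum_\pm F\big(c_\phi^2(1\pm z),1\big)=2-\sum_\pm\ell\big(c_\phi^2(1\pm z)\big)\,,
\label{Psi}
\end{equation}
where $\ell(x)=x\ln x/(x-1)=\int_0^1x\,du/(ux+1-u)$. This function is increasing and concave, so $\Psi$ increases with both $t$ and $z$. At $t=0$ we obtain the unmixed value
\begin{equation}
\Delta\rho_0=\frac{m_0^2\,\Psi_0(z)}{4\pi^2v^2}\,,\qquad
\Psi_0(z)=\sum_{n\geq1}\frac{z^{2n}}{n(2n+1)}\,,\qquad z=\tanh\frac{6\pi\eh}{\alpha}\,.
\label{Psi0}
\end{equation}
For small $t$ and $z$ the total is
\begin{equation}
\Delta\rho\simeq\frac{4s_\phi^2}{v^2}\left[\frac{m_V^2}{g_D^2}+\frac{m_0^2}{16\pi^2}\right]+\frac{z^2m_0^2}{12\pi^2v^2}\,.
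\label{small}
\end{equation}
The first term in the bracket is the relation between $m_W$ and $m_V$ found in Ref.~\cite{Rizzo}, and the last term of the equation is the loop contribution of Ref.~\cite{BCN}. The remaining term comes from mixing with the dark Higgs. It shows that the constant in Eq.~(\ref{loop}) is also optimal.

\section{The $W$ Mass and the Weak Mixing Angle}

Equation~(\ref{main}) can force the PM to lie close to $m_Z$, where a description by $S,T,U$ alone is not reliable. We therefore work directly with observables. For fixed $\alpha$, $G_F$ and $m_Z$, and with $a_w=c_w^2/(c_w^2-s_w^2)$, the standard oblique formulas~\cite{PT} read
\begin{equation}
\begin{aligned}
\delta_W\equiv\frac{\Delta m_W^2}{m_W^2}&=\frac{\Pi_{WW}(m_W^2)}{m_W^2}-a_w\frac{\Pi_{ZZ}(m_Z^2)}{m_Z^2}+(a_w-1)\left[\Delta\rho+\Pi'_{\gamma\gamma}(0)\right],\\
\Delta s^2_{\rm eff}&=-a_ws_w^2\left[\Delta\rho+\Pi'_{\gamma\gamma}(0)-\frac{\Pi_{ZZ}(m_Z^2)}{m_Z^2}\right]-s_wc_w\frac{\Pi_{\gamma Z}(m_Z^2)}{m_Z^2}\,,
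\end{aligned}
\label{obl}
\end{equation}
where $s^2_{\rm eff}$ is the effective leptonic mixing angle at the $Z$ pole. There are no vertex or box corrections at our order.

The mixing angle is the simpler case. Expressing the neutral self-energies through $\Pi_{33}$, we find
\begin{equation}
-\Delta s^2_{\rm eff}=a_ws_w^2\left\{\Delta\rho+s_w^2\left[\Pi'_{33}(0)-\frac{\Pi_{33}(m_Z^2)}{m_Z^2}\right]\right\}\geq a_ws_w^2\,\Delta\rho\,,
\label{seff}
\end{equation}
because $P$ decreases with $q^2$. This bounds $\Delta\rho$ for any field content.

The $W$ mass takes more work, since its momentum-dependent terms can have either sign. Define $\bar P(x)=P(m_W^2;x,x)$. In the first line of Eq.~(\ref{obl}), a charged state enters the neutral self-energies through the combination
\begin{equation}
P(0;x,x)+a_wc_w^2\left[P(m_Z^2;x,x)-P(0;x,x)\right]\leq\bar P(x)\,.
\label{gam}
\end{equation}
The inequality holds because $P$ is decreasing and concave in $q^2$, while $m_W^2=c_w^2m_Z^2$ and $a_w>1$.

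On each link, let $y$ be the squared mass of the state with the smaller $|T_3|=n$, and let $x\geq m_1^2$ be that of the state with $|T_3|=n+1$. Equation~(\ref{sums}) implies
\begin{equation}
2\sum_ik_i^2\bar P(x_i)=\sum_{\rm links}w\left[(n+1)\bar P(x)-n\bar P(y)\right].
\end{equation}
Indeed, a state with $|T_3|=k\geq1$ appears on the right with coefficient $k[C_i-k(k-1)]-k[C_i-k(k+1)]=2k^2$. Setting $r=m_W^2/m_1^2\leq c_w^2<4/5$ and combining these results, we obtain
\begin{equation}
\delta_W\geq a_w\delta\rho_t+(a_w-r)\Delta\rho_1+\frac1{8\pi^2v^2}\sum_{\rm links}w\left\{E_x(y)-n\,m_W^2\left[\bar P(x)-\bar P(y)\right]\right\},
\label{dW}
\end{equation}
where
\begin{equation}
E_x(y)=rF(x,y)+m_W^2\left[P(m_W^2;x,y)-\bar P(x)\right].
\end{equation}

The function $E_x(y)$ is convex for all $y\geq0$. To see this, note that $D\geq ux$ gives $u(1-u)m_W^2\leq\frac45(1-u)D$. Also $2u(1-u)\leq1-\frac45(1-u)$, since the difference is a quadratic with negative discriminant. Differentiating Eq.~(\ref{P}) at $q^2=m_W^2$ and performing the $\tau$ integral, we find
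\begin{equation}
-\frac{\partial^2P}{\partial y^2}=\int_0^1du\,\frac{2u(1-u)^3}{D\,[D-u(1-u)m_W^2]}\leq\int_0^1du\,\frac{(1-u)^2}{D^2}=\frac1x\frac{\partial^2F}{\partial y^2}\,,
\end{equation}
where the last step is Eq.~(\ref{Fyy}). Convexity follows because $m_W^2/x\leq r$.

For a general PM sector we bound $E_x$ by its tangent at $y=x$, namely $E_x(y)\geq\frac12m_W^2\bar P'(x)(y-x)$. From Eq.~(\ref{P}), $0<x\bar P'(x)\leq\frac53\ln\frac54<\frac38$ for $x\geq m_Z^2$. If $y<x$, the integral in Eq.~(\ref{F}) gives $(x-y)/x\leq\sqrt{6F}/m_1$. If $n\geq1$, both states are charged and Eq.~(\ref{Flog}) gives $|\ln(x/y)|\leq\sqrt{6F}/m_1$. The braces in Eq.~(\ref{dW}) are thus no smaller than $-\frac3{16}(2n+1)m_W^2\sqrt{6F}/m_1$. The Cauchy--Schwarz inequality then yields
\begin{equation}
\delta_W\geq(a_w-r)\Delta\rho-\frac{3\sqrt3}{32\pi}\,\frac{m_W^2}{v\,m_1}\sqrt{N\Delta\rho}\,,\qquad N=\sum_{\rm links}w\,(2n+1)^2.
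\label{dWgen}
\end{equation}
The number $N$ is independent of the mixings. It receives 4 from each triplet and 84 from each quintuplet. So $m_W$ alone also bounds $\Delta\rho$, and with it $\eh\,m_1$.

For one triplet and any number of singlets, the negative term can be removed. All links now have $n=0$. For each charged state, the weights $w/2$ form a probability distribution over the neutral squared masses $y$, with mean $m_0^2$. By Jensen's inequality, the average of $E_x(y)$ is at least $E_x(m_0^2)$. The same argument applied to $F$ gives $\Delta\rho_1\geq\Delta\rho_0$.

Concavity of the logarithm in Eq.~(\ref{P}) gives both $2P(m_W^2;x,m_0^2)\geq\bar P(x)+\bar P(m_0^2)$ and $2\bar P(m_0^2)\geq\bar P(m_1^2)+\bar P(m_2^2)$. The $P$ terms in $E_{m_1^2}(m_0^2)+E_{m_2^2}(m_0^2)$ therefore have a non-negative sum, and the $F$ terms contribute $r\Delta\rho_0$ to Eq.~(\ref{dW}). We conclude that
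\begin{equation}
\boxed{\;\delta_W\geq a_w\delta\rho_t+(a_w-r)\Delta\rho_1+r\Delta\rho_0\geq a_w\Delta\rho_0\;}
\label{dWtrip}
\end{equation}

Dark-charged $Y=0$ fermions do not weaken any of these bounds, provided their charged members lie above $m_Z$. They have no renormalizable coupling to $\Phi$, so at our order each multiplet is degenerate and contributes to neither $\epsilon$ nor $\Delta\rho$. It has $\Pi_{WW}=\Pi_{33}$, and its dispersion relation makes $\Pi_{33}(q^2)/q^2$ decreasing and concave below threshold. By the steps in Eqs.~(\ref{seff}) and (\ref{gam}), it can only lower $s^2_{\rm eff}$ and raise $m_W$.

\section{New Scalar Mass Limits and Phenomenology}

We use $m_W=80.36$ GeV and $m_Z=91.19$ GeV, so that $s_w^2=0.2234$ and $a_w=1.404$. In Eq.~(\ref{eps}) we take $\alpha=1/128$, which reproduces the values of $\epsilon$ quoted in Ref.~\cite{Rizzo}. The choices $s_w^2=0.2315$ or $\alpha=1/137$ would make our limits slightly stronger. Experimental limits are taken at two standard deviations, with errors added in quadrature.

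The 2026 Gfitter analysis~\cite{Gfitter} quotes a measured $m_W=80.3625\pm0.0077$ GeV and a SM value of $80.3558\pm0.0061$ GeV. For $s^2_{\rm eff}$ it quotes $0.23150\pm0.00016$ from LEP and SLD and $0.23149\pm0.00021$ from hadron colliders, against a SM value of $0.231494\pm0.000056$.\footnote{The SM values are the indirect determinations from the fit. We neglect their weak dependence on the other fitted observables.} These give
\begin{equation}
\Delta m_W\leq26.4\ {\rm MeV}\,,\qquad-\Delta s^2_{\rm eff}\leq2.8\cdot10^{-4}.
\label{data}
\end{equation}
By Eq.~(\ref{seff}), $\Delta\rho\leq9\cdot10^{-4}$ throughout our class of models. Equation~(\ref{main}) then becomes
\begin{equation}
m_1\leq236\ {\rm GeV}\times\sqrt{\cal I}\;\frac{g_D}{e}\;\frac{10^{-4}}{|\epsilon|}\,.
\label{ceiling}
\end{equation}
Unlike the estimate of Ref.~\cite{BCN}, this contains no unknown scalar coupling.

The dependence on $g_D$, the dark charges and the number of multiplets can be removed as well. Suppose that the one-loop running of $g_D$ has no Landau pole below a scale $\Lambda$. If $M$ is the largest PM mass, this requires $\frac13g_D^2\Tr\,Q_D^2\leq8\pi^2/\ln(\Lambda/M)$. If $J$ is the largest isospin present, then ${\cal I}\leq\frac13J(J+1)\Tr\,Q_D^2$, and so
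\begin{equation}
|\epsilon|\,m_1\leq ev\sqrt{\frac{J(J+1)\,\Delta\rho}{12\ln(\Lambda/M)}}\,.
\end{equation}
For any number of triplets and singlets, with $\ln(\Lambda/M)\geq35$ as is appropriate for the Planck scale, we find $m_1\leq1.6\ {\rm TeV}\times(10^{-4}/|\epsilon|)$.

We can also ask when the dark vevs provide most of $\Delta\rho$, as they were intended to do in Ref.~\cite{Rizzo}. If $\delta\rho_t\geq\Delta\rho_1>0$, Eq.~(\ref{loop}) requires $g_D\leq4\pi m_V/m_1$. Inserting this and $\Delta\rho_1\leq\Delta\rho/2$ into Eq.~(\ref{main}) gives
\begin{equation}
|\epsilon|\leq\frac{e\,v\,m_V}{m_1^2}\sqrt{\frac{{\cal I}\Delta\rho}{12}}\leq1.8\cdot10^{-5}\,\sqrt{\frac{\cal I}{2}}\;\frac{m_V}{1\ {\rm GeV}}\left(\frac{230\ {\rm GeV}}{m_1}\right)^2,
\end{equation}
whatever the value of $g_D$.

We now return to the triplet model. Equations~(\ref{Psi0}) and (\ref{dWtrip}) give
\begin{equation}
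m_1^2\leq\frac{4\pi^2v^2\delta_W}{a_w}\,\frac{1-z}{\Psi_0(z)}\,,\qquad
m_2^2\leq\frac{4\pi^2v^2\delta_W}{a_w}\,\frac{1+z}{\Psi_0(z)}\,.
\label{m12}
\end{equation}
Both right-hand sides decrease with $z$, so a lower limit on $\eh$ gives upper limits on both masses. These are listed in Table~\ref{tab}. For comparison with Ref.~\cite{Rizzo} we also use the inputs adopted there. They are the 2022 average $80.4133\pm0.0080$ GeV~\cite{deBlas} and the CDF value $80.4335\pm0.0094$ GeV~\cite{CDF}, each compared with the SM value $80.3496\pm0.0057$ GeV~\cite{deBlas}.

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\toprule
& $\Delta m_W^{\max}$ (MeV)&$\eh\geq2\cdot10^{-4}$&$\eh\geq10^{-4}$&$\eh\geq5\cdot10^{-5}$\\
\midrule
Lower limit on $z$& &0.4483&0.2367&0.1201\\
$\Psi_0$ at this $z$& &0.07146&0.01900&0.004825\\
\midrule
2026 average&26.4&95, 155&215, 275&455, 510\\
2022 average&83.4&170, 270&380, 480&805, 910\\
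CDF alone&105.9&190, 305&425, 545&910, 1025\\
\bottomrule
\end{tabular}
\caption{Upper limits on $m_1$, $m_2$ in GeV from Eq.~(\ref{m12}), rounded up to a multiple of 5 GeV. Here $\eh=|\epsilon|e/g_D$ and $m_1\geq m_Z$. For $\eh\geq2\cdot10^{-4}$, the scan of Ref.~\cite{Rizzo} gave 385 and 630 GeV.}
\label{tab}
\end{table}

The heavy neutral states are also bounded. Since $\Psi\geq s_\phi^2$ and $r\leq c_w^2$, Eq.~(\ref{dWtrip}) gives $m_0^2s_\phi^2\leq b$, where $b=4\pi^2v^2\delta_W/(a_w-c_w^2)$. Hence $m_H^2\leq m_0^4/(m_0^2-b)$ whenever $m_0^2>b$. For $\eh\geq2\cdot10^{-4}$ we have
\begin{equation}
(122\ {\rm GeV})^2<\frac{m_Z^2}{1-0.4483}\leq m_0^2\leq\frac{4\pi^2v^2\delta_W}{0.07146\,a_w}\,,
\end{equation}
while $b<(101\ {\rm GeV})^2$ for all three data sets. The function $m_0^4/(m_0^2-b)$ is convex in $m_0^2$, so its maximum lies at an end of this interval. We find $m_{H,A}\leq140$, 245 and 275 GeV for the three rows of Table~\ref{tab}. The limits on $m_2$ in this column therefore apply to all of the new scalars.

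Reference~\cite{Rizzo} also recast ATLAS searches to obtain $m_1\gtrsim230$ GeV, assuming that the lighter charged scalar decays to a $W$ plus missing energy. We adopt this limit without repeating that analysis. It is incompatible with $\eh\geq2\cdot10^{-4}$ for all three data sets, since Eq.~(\ref{dWtrip}) then gives $\Delta m_W\geq160$ MeV for any $t$.

The scan further required $t\geq0.5$. By the monotonicity of $\Psi$, the lower bound in Eq.~(\ref{dWtrip}) is then smallest at $t=0.5$, $z=0.4483$ and $m_1=230$ GeV. At that point $\Psi=0.278$, $\Delta\rho_1=1.115\cdot10^{-2}$, $\Delta\rho_0=2.86\cdot10^{-3}$ and $r=0.122$. The whole scanned region thus has
\begin{equation}
\Delta m_W\geq0.58\ {\rm GeV}\,.
\end{equation}
This is nine times the excess in the 2022 average that the model was built to explain. To satisfy Eq.~(\ref{data}), higher-order terms would have to cancel more than 95\% of the one-loop result.

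A different part of the parameter space survives. For $m_1\geq230$ GeV, Eqs.~(\ref{dWtrip}) and (\ref{data}) require
\begin{equation}
|\epsilon|<9.4\cdot10^{-5}\,\frac{g_D}{e}\,,\qquad s_\phi^2<0.024\,,\qquad t<0.16\,.
\end{equation}
The dark Higgs must be almost a pure singlet, and $|\epsilon|=2\cdot10^{-4}$ needs $g_D>2.1e$. The rate for producing a charged scalar together with $h_D$ or $G_V$ is proportional to $s_\phi^2$~\cite{Rizzo}. The resulting single-$W$ plus missing energy signal is therefore more than 40 times smaller than the $s_\phi^2=1$ benchmark used for the HL-LHC projection in that paper. Searches will have to rely mainly on the production of two heavy scalars, whose rates are not suppressed at small $t$.

\section{Summary, Discussion and Conclusions}

Non-abelian KM and the $\rho$ parameter both measure the isospin splitting of the PM, the first linearly and the second quadratically. For $Y=0$ scalars, the two can be written as sums over the same pairs of states, and all contributions to $\Delta\rho$ are non-negative. This leads to Eq.~(\ref{main}), which holds for any number of multiplets and any mixing, with an optimal constant. Together with the measured weak mixing angle, it gives the mass limit in Eq.~(\ref{ceiling}). We also found that dark vevs can dominate $\Delta\rho$ only if $m_V\geq g_Dm_1/4\pi$.

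For the dark Higgs triplet model with $\epsilon\geq2\cdot10^{-4}g_D/e$, the upper limit on the new scalar masses falls from about 630 GeV to 270 GeV with the same $W$ mass data, and to 155 GeV with current data. The region that had been left for the HL-LHC is already excluded by $m_W$. What remains has a smaller $\epsilon/g_D$ and a nearly singlet dark Higgs.

These results hold at one loop and to leading order in the dark vevs. They can be avoided if PM with hypercharge, or physics at a higher scale, supplies an abelian contribution to $\epsilon$. They can also be weakened if additional fields give a negative contribution to $\Delta\rho$. Short of that, any gain in the precision of $m_W$ or $s^2_{\rm eff}$ will tighten the limit on $|\epsilon|\,m_1/g_D$, and a DP discovery with a measured $\epsilon/g_D$ would tell us how light the charged PM must be.

\begin{thebibliography}{99}

\bibitem{KM} P.~Galison and A.~Manohar, Phys.\ Lett.\ B {\bf 136}, 279 (1984); B.~Holdom, Phys.\ Lett.\ B {\bf 166}, 196 (1986); M.~Pospelov, A.~Ritz and M.~B.~Voloshin, Phys.\ Lett.\ B {\bf 662}, 53 (2008).

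\bibitem{BCN} G.~Barello, S.~Chang and C.~A.~Newby, ``Correlated Signals at the Energy and Intensity Frontiers from Nonabelian Kinetic Mixing,'' arXiv:1511.02865.

\bibitem{Arguelles} C.~A.~Arg\"uelles, X.-G.~He, G.~Ovanesyan, T.~Peng and M.~J.~Ramsey-Musolf, arXiv:1604.00044.

\bibitem{CDF} CDF Collaboration, Science {\bf 376}, 170 (2022).

\bibitem{Cheng} Y.~Cheng, X.-G.~He, F.~Huang, J.~Sun and Z.-P.~Xing, arXiv:2204.10156.

\bibitem{Rizzo} T.~G.~Rizzo, ``Kinetic Mixing, Dark Higgs Triplets, $M_W$ and All That,'' arXiv:2206.09814.

\bibitem{RR} T.~D.~Rueter and T.~G.~Rizzo, ``Building Kinetic Mixing From Scalar Portal Matter,'' arXiv:2011.03529.

\bibitem{Rizzo26} T.~G.~Rizzo, ``A Model for Dark Moments of the $W$ Boson,'' arXiv:2602.24122.

\bibitem{CMS} CMS Collaboration, Nature {\bf 652}, 321 (2026), arXiv:2412.13872.

\bibitem{Gfitter} Y.~Fischer {\it et al.} (Gfitter Group), ``The Higgs boson through the lens of electroweak precision data,'' arXiv:2607.09861.

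\bibitem{PT} M.~E.~Peskin and T.~Takeuchi, Phys.\ Rev.\ D {\bf 46}, 381 (1992); I.~Maksymyk, C.~P.~Burgess and D.~London, Phys.\ Rev.\ D {\bf 50}, 529 (1994).

\bibitem{LL} L.~Lavoura and L.-F.~Li, Phys.\ Rev.\ D {\bf 49}, 1409 (1994).

\bibitem{Grimus} W.~Grimus, L.~Lavoura, O.~M.~Ogreid and P.~Osland, arXiv:0711.4022.

\bibitem{EJV} M.~B.~Einhorn, D.~R.~T.~Jones and M.~Veltman, Nucl.\ Phys.\ B {\bf 191}, 146 (1981).

\bibitem{Triplet} J.~R.~Forshaw, D.~A.~Ross and B.~E.~White, hep-ph/0107232; P.~H.~Chankowski, S.~Pokorski and J.~Wagner, hep-ph/0605302; Y.~Cheng, X.-G.~He, F.~Huang, J.~Sun and Z.-P.~Xing, arXiv:2208.06760.

\bibitem{BC} H.~Beauchesne and C.-W.~Chiang, arXiv:2205.10976 and arXiv:2304.04165.

\bibitem{deBlas} J.~de~Blas, M.~Pierini, L.~Reina and L.~Silvestrini, arXiv:2204.04204.

\end{thebibliography}

\end{document}
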